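\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\K{\mathcal K}
\def\Q{\mathcal Q}
\def\Qe{\mathcal Q^\eps}
\def\Se{S^\eps}
\def\Oe{\Omega^\eps}
\def\ue{u^\eps}
\def\ome{\omega^\eps}
\def\gd{\nabla^\perp}
\def\loc{{\rm loc}}
\def\Kr#1{K_{\R^2}[#1]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Added mass and permeability of a perforated domain\\ for the incompressible 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
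\maketitle

\begin{abstract}
We consider an ideal fluid outside a finite family of obstacles in a fixed disk, whose number, shapes and positions depend arbitrarily on a parameter $\eps$. We prove that the flow converges to the Euler flow of the full plane, for all data, if and only if the added mass of the obstacles tends to zero. The square root of this mass is the optimal rate. When the obstacles concentrate on an arc, every limit is an Euler flow through a partially permeable wall. We compute this wall for periodic layers in all regimes, including the critical one. For instance, $[N^\mu]$ rows of $N$ disks of radius $\eps$, at distance $2\eps^\alpha$ along the unit segment, with $\mu<1$, are invisible in the limit exactly when $\alpha<3-2\mu$.
\end{abstract}

\section{Presentation}

For the Laplace and Stokes equations with Dirichlet conditions, the effect of many small holes is governed by their capacity \cite{CM,Allaire}. An ideal fluid slips along the holes and is much less sensitive to them. Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM} showed that it can ignore a lattice of inclusions even when the gaps are much narrower than the inclusions.

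This paper has two aims. The first is to replace their sufficient condition by a necessary and sufficient one, valid for any arrangement of obstacles. The second is to find the limit equations when a thin layer of obstacles violates this condition.

\subsection{The perforated domain}

We fix $R\ge2$, write $B_R=B(0,R)$, and let $\eps$ run through a sequence tending to $0$. An \emph{obstacle} is the closure of a Lipschitz Jordan domain. Let $\Se\subset B_R$ be any finite union of disjoint obstacles, and $\Oe:=\R^2\setminus\Se$.

Let $V$ be the space of divergence free fields in $L^2_\loc(\R^2)$. For $v\in V$, we denote by $\Qe v$ the field of least $L^2(\R^2)$ norm among the elements of $V$ which equal $v$ on $\Se$. We call
\begin{equation}\label{mass}
m_\eps:=\|\Qe e_1\|_{L^2}^2+\|\Qe e_2\|_{L^2}^2
=\sum_{k=1}^2\min\Big\{\int_{\R^2}|\nabla\chi|^2:\ \nabla\chi=e_k\text{ on }\Se\Big\}
\end{equation}
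the \emph{added mass} of $\Se$. It is the trace of the classical virtual mass tensor \cite{SS} of the obstacles moving together, their own area being included.

Three more particular geometries will be studied.

\paragraph{Thin layers.} There is a compact embedded $C^1$ arc $\Gamma\subset B_R$, with two endpoints, such that $\max_{x\in\Se}\dist(x,\Gamma)\to0$.

\paragraph{Periodic layers.} Here $\Gamma=[0,1]\times\{0\}$ and
\[
\Se=\bigcup_{i=0}^{n_1-1}(T^\eps+i\ell_\eps e_1),\qquad T^\eps\subset(a_\eps,a_\eps+\ell_\eps)\times(-h_\eps,h_\eps),
\]
where $a_\eps,\ell_\eps,h_\eps\to0$ and $n_1\ell_\eps\to1$. The pattern $T^\eps$ is any finite union of disjoint obstacles. On the cylinder $Z=(\R/\ell_\eps\mathbb Z)\times\R$, we define the added mass per unit length
\begin{equation}\label{kappa}
\kappa_\eps:=\frac1{\ell_\eps}\min\Big\{\int_Z|\nabla\chi|^2:\ \chi\in H^1_\loc(Z),\ \nabla\chi=e_1\text{ on }T^\eps\Big\}.
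\end{equation}
Up to normalization, this is the blockage coefficient of potential flow theory (see e.g.\ \cite{Crowdy}).

\paragraph{Lattices.} Given an obstacle $\K\subset[-1,1]^2$ and $0<d_\eps\to0$, we set $\ell_\eps=2(\eps+d_\eps)$ and
\begin{equation}\label{lattice}
\Se=\bigcup_{i=0}^{n_1-1}\bigcup_{j=0}^{n_2-1}\big((\eps,\eps)+\ell_\eps(i,j)+\eps\K\big),\qquad
n_1=\Big[\frac{1+2d_\eps}{\ell_\eps}\Big],\quad 1\le n_2\le n_1 .
\end{equation}
This set lies in $[0,1]^2$. It is a periodic layer when $h_\eps:=n_2\ell_\eps$ tends to zero. The domain of \cite{BLM} corresponds to $d_\eps=\eps^\alpha$ and $n_2=[n_1^\mu]$.

Let $a(s)$ and $b(s)$ be the infimum and the supremum of $\{y:(y,s)\in\K\}$. The shape will enter through the gap $g:=2-b+a$, equal to $+\infty$ for empty sections, and the integral
\begin{equation}\label{gap}
I(\delta):=\int_{-1}^1\frac{ds}{2\delta+g(s)} .
\end{equation}
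We will sometimes assume:
\begin{itemize}
\item[(L)] for some $\rho\in(0,1)$, $a_\rho:=\min(a,\rho-1)$ and $b_\rho:=\max(b,1-\rho)$ are Lipschitz on $\R$.
\end{itemize}
Every $C^1$ shape satisfies (L) (Lemma \ref{lem gap}), and so does the rhombus $|x_1|+|x_2|\le1$.

\subsection{The Euler equations}

Let $\Kr f=\frac1{2\pi}\frac{x^\perp}{|x|^2}*f$ be the Biot--Savart law of the plane, and let $\omega_0\in L^\infty_c(\R^2)$. As in \cite{BLM}, the fluid in $\Oe$ starts with vorticity $\omega_0 1_{\Oe}$, is at rest at infinity, and has no circulation around any obstacle. Once extended by zero, its velocity and vorticity $(\ue,\ome)$ solve
\begin{equation}\label{Euler}
\partial_t\omega+\dv(u\omega)=0\quad\text{in }\mathcal D'((0,\infty)\times\R^2),\qquad u=({\rm Id}-\Q)\Kr\omega,
\end{equation}
with $\Q=\Qe$ (see Section \ref{sect BS}). The choice $\Q=0$ gives the Euler equations in the plane, which have a unique solution with bounded and integrable vorticity \cite{Yudovich,MB}.

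By a \emph{solution} of \eqref{Euler} we always mean one which is weakly continuous from $[0,\infty)$ to $L^2$ and satisfies
\begin{equation}\label{norms}
\|\omega(t)\|_{L^s}\le\|\omega(0)\|_{L^s},\qquad t\ge0,\quad 1\le s\le\infty .
\end{equation}
When $\Q=\Qe$, we also require $\omega=0$ on $\Se$. For smooth obstacles and data, this is the solution of Kikuchi \cite{Kikuchi}. For rough obstacles, solutions exist (see \cite{GVL} and Remark \ref{rem existence}), and $(\ue,\ome)$ denotes any of them.

We say that $(\Se)$ is \emph{permeable} if, for every $\omega_0\in C_c^\infty(\R^2)$, $\ue$ converges in $\mathcal D'((0,\infty)\times\R^2)$ to the Euler velocity of the full plane with initial vorticity $\omega_0$.

\subsection{Issue and former results}

The first results concerned one shrinking obstacle \cite{ILL}, and disks with no control of their radii in terms of their distances \cite{LLL}. The main theorem of \cite{BLM} states that the lattice \eqref{lattice}, with a $C^{1,\beta}$ shape, $d_\eps=\eps^\alpha$ and $n_2=[n_1^\mu]$, is permeable if $\alpha<2-\mu$. That paper asks whether this exponent is critical.

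Lacave and Masmoudi \cite{LM} then studied the cases $n_2=n_1$ and $n_2=1$. The square lattice is permeable if $d_\eps/\eps\to\infty$, and it becomes solid if $d_\eps/\eps\to0$ and $(\pm1,0),(0,\pm1)\in\K$. A single row with $g(s)\asymp|s|^{1+\gamma}$ near $0$ is permeable if $d_\eps\gg\eps^{2+1/\gamma}$, and it becomes a wall if $d_\eps\ll\eps^{2+1/\gamma}$. Their theorems cover neither the critical row nor the intermediate values of $n_2$.

For a row of obstacles with corners, Lacave and Wang \cite{LW} proved permeability when $\eps\ln d_\eps\to0$, with a rate valid until the vorticity reaches the segment. They left impermeability open for such shapes, both for the row and for the square.

The critical regime $d_\eps\asymp\eps$ of a two-dimensional distribution was treated by Hillairet, Lacave and Wu \cite{HLW} at small volume fraction. Duerinckx and Gloria \cite{DG} homogenized it at fixed volume fraction, under a non-degeneracy condition on the limit.

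{\it The questions addressed here are the following: which families of obstacles are permeable, and what does a thin layer become when it is not?}

The second question has a linear counterpart, the Neumann sieve \cite{Murat}. Its limits are described in great generality by Cortesani \cite{Cortesani} and by Dal Maso, Franzina and Zucco \cite{DFZ}. The transmission condition \eqref{wall} below comes from this theory. We use the main compactness result of \cite{DFZ} for Theorem \ref{theo thin}, and only there.

\subsection{Results}

We shall refer to the following convergences, each understood for all $T>0$:
\begin{gather}
\ome\to\omega\ \text{ in }C([0,T];L^2\text{-weak}),\qquad \ue\to u\ \text{ in }C([0,T];L^r_\loc(\R^2)),\label{conv}\\
\ome\to\omega\ \text{ in }C([0,T];L^s(\R^2))\quad\text{for all }s\in[1,\infty).\label{strong}
\end{gather}
Our first result needs no periodicity, no common shape and no lower bound on the distances.

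\begin{theorem}\label{theo main}
The family $(\Se)$ is permeable if and only if $m_\eps\to0$. Moreover, let $(u,\omega)$ be the Euler solution in the plane with initial vorticity $\omega_0\in L^\infty_c(\R^2)$.
\begin{itemize}
\item[(a)] If $m_\eps\to0$, then \eqref{conv} holds with $r=2$, and \eqref{strong} holds.
\item[(b)] If $\omega_0$ is Lipschitz, then for all $T,L>0$,
\[
\sup_{t\in[0,T]}\Big(\|\ome(t)-\omega(t)\|_{L^2(\R^2)}+\|\ue(t)-u(t)\|_{L^2(B_L)}\Big)\le C(R,L,T,\omega_0)\sqrt{m_\eps}.
\]
\item[(c)] There are two data in $C_c^\infty(\R^2)$ and $c>0$, depending only on $R$, such that for each $\eps$ one of these data gives $\|\ue(0)-u(0)\|_{L^2(B_{2R})}\ge c\sqrt{m_\eps}$.
\end{itemize}
\end{theorem}

The rate in (b) remains valid while the vorticity passes between the obstacles.

To describe the other limits, let $\sigma$ be a Borel measure on the arc $\Gamma$, with values in $[0,\infty]$, vanishing on sets of zero capacity. Set
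\[
E_\sigma:=\{q\in H^1_\loc(\R^2\setminus\Gamma):\ \nabla q\in L^2(\R^2\setminus\Gamma),\ [q]\in L^2(\sigma)\},
\]
where $[q]=q^+-q^-$ is the difference of the quasicontinuous traces on the two sides of $\Gamma$. For $v\in V$ we put $\Q_\sigma v:=-\nabla p$ (the gradient being taken outside $\Gamma$), where $p\in E_\sigma$ solves
\begin{equation}\label{wall}
\int_{\R^2\setminus\Gamma}(v+\nabla p)\cdot\nabla q+\int_\Gamma[p][q]\,d\sigma=0\quad\text{for all }q\in E_\sigma\text{ with bounded support}.
\end{equation}

\begin{theorem}\label{theo thin}
For any thin layer, there are a subsequence and a measure $\sigma$ with the following properties.
\begin{itemize}
\item[(a)] For each $\omega_0\in L^\infty_c(\R^2)$, a further subsequence satisfies \eqref{conv} for all $r<2$, where $(u,\omega)$ is a global solution of \eqref{Euler} with $\Q=\Q_\sigma$ and $\omega(0)=\omega_0$.
\item[(b)] If $\omega_0$ is Lipschitz and vanishes near $\Gamma$, the solution of this system is unique on an interval $[0,T^*)$, $T^*>0$. Either $T^*=\infty$, or $\liminf_{t\uparrow T^*}\dist(\supp\omega(t),\Gamma)=0$.
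\end{itemize}
\end{theorem}

\begin{theorem}\label{theo periodic}
For a periodic layer with $\kappa_\eps\to\kappa\in[0,\infty]$, Theorem \ref{theo thin} holds without the first extraction, with
\[
\sigma=\kappa^{-1}dx_1 .
\]
In addition, \eqref{strong} holds along the subsequence of (a), and $r=2$ is allowed if $\kappa\in\{0,\infty\}$. The layer is permeable if and only if $\kappa=0$.
\end{theorem}

For $\kappa=0$, the functions of $E_\sigma$ have no jump and $\Q_\sigma=0$. For $\kappa=\infty$, the segment is impermeable. For $0<\kappa<\infty$, \eqref{wall} says that $[p]=\kappa u_2$ on $\Gamma$, the $+$ side being the upper one. The fluid then crosses the segment, which carries a vortex sheet:
\[
[u_2]=0,\qquad [u_1]=\kappa\,\partial_1u_2\qquad\text{on }(0,1)\times\{0\}.
\]

For lattices, the criterion and the constant $\kappa$ are explicit.

\begin{theorem}\label{theo lattice}
Consider the lattice \eqref{lattice} and set $\lambda_\eps:=h_\eps\,I(d_\eps/\eps)$.
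\begin{itemize}
\item[(a)] Under {\rm(L)}, the lattice is permeable if and only if $\lambda_\eps\to0$.
\item[(b)] If $\partial\K$ is $C^1$, $h_\eps\to0$ and $\lambda_\eps\to\kappa\in(0,\infty)$, then Theorem \ref{theo periodic} applies with this $\kappa$.
\item[(c)] If $h_\eps\to0$ and $\lambda_\eps\to\infty$, then Theorem \ref{theo periodic} applies with $\kappa=\infty$.
\item[(d)] Let $n_2=n_1$, and assume that $I(d_\eps/\eps)\to\infty$ both for $\K$ and for its reflection in the diagonal. If $\omega_0=0$ on $[0,1]^2$, a subsequence satisfies \eqref{conv} with $r=2$, and the limit is an Euler solution outside the obstacle $[0,1]^2$.
\end{itemize}
\end{theorem}

Let us return to the setting of \cite{BLM}, with a $C^1$ shape. For $\mu=1$, the lattice is permeable exactly when $\alpha<1$. For $\mu<1$, it is permeable when $\alpha\le1$, while for $\alpha>1$ we have $\lambda_\eps\sim(2\eps)^{1-\mu}I(\eps^{\alpha-1})$. This gives the following, for every $\mu\in[0,1)$.
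\begin{itemize}
\item For disks, $I(\delta)\sim\pi/\sqrt{2\delta}$ as $\delta\to0$. The critical exponent is $3-2\mu$, and at this exponent $\kappa=2^{1/2-\mu}\pi$.
\item If $g$ vanishes only at $0$ and $g(s)\asymp|s|^{1+\gamma}$ there, with $\gamma>0$, then $I(\delta)\asymp\delta^{-\gamma/(1+\gamma)}$. The critical exponent is $1+(1-\mu)(1+1/\gamma)$.
\item In general $2\delta I(\delta)\to|\{g=0\}|$. At $\alpha=2-\mu$ we thus find $\kappa=2^{-\mu}|\{g=0\}|$, so permeability fails at this exponent exactly when $\{g=0\}$ has positive length.
\end{itemize}
This answers the question of \cite{BLM}. If the inclusions face each other by corners, in the sense that $g(s)\le C|s|$ near $0$, then $I(\delta)\ge c|\ln\delta|$ for small $\delta$. By (c), a row becomes a wall when $\eps|\ln d_\eps|\to\infty$. By (d), with such corners in both directions, the square becomes solid when $d_\eps/\eps\to0$. These are the two cases left open in \cite{LW}.

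Two points are not settled here. We do not prove uniqueness for the limit system after the vorticity has reached $\Gamma$. When $h_\eps\not\to0$ and $d_\eps\asymp\eps$, we show that permeability fails but we do not identify the limit; see \cite{HLW,DG} for this regime.

\subsection{Plan of the paper}

Everything rests on the decomposition
\begin{equation}\label{decomp}
\ue-u=({\rm Id}-\Qe)\Kr{\ome-\omega}-(\Qe-\Q)\Kr\omega .
\end{equation}
In Section \ref{sect 2} we bound $\Qe$ independently of the obstacles, and then in terms of $m_\eps$. Section \ref{sect 3} identifies the limit $\Q$ for thin layers and lattices. Time only enters in Section \ref{sect 4}, where the theorems are proved. Constants $C$ never depend on $\eps$.

\section{Construction of the correction}\label{sect 2}

\subsection{The Biot--Savart law in a perforated domain}\label{sect BS}

Fix $\eta\in C_c^\infty(B_{2R})$ with $\eta=1$ on $B_R$. Any $v\in V$ can be written $v=\gd\psi$, where $\gd=(-\partial_2,\partial_1)$ and $\psi$ has zero mean on $B_{2R}$. We set $\tilde v:=\gd(\eta\psi)$. Then $\tilde v=v$ on $B_R$, and $\|\tilde v\|_{L^2}\le C\|v\|_{L^2(B_{2R})}$ by the Poincar\'e inequality.

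Let $\mathbb P^\eps$ be the orthogonal projection of $L^2(\R^2)^2$ onto the divergence free fields vanishing on $\Se$. By definition $\Qe v=\tilde v-\mathbb P^\eps\tilde v$. Hence $\Qe$ is linear, and
\begin{equation}\label{bound}
\|\Qe v\|_{L^2}^2=\int_{\R^2}\Qe v\cdot\tilde v,\qquad \|\Qe v\|_{L^2(\R^2)}\le C(R)\|v\|_{L^2(B_{2R})}.
\end{equation}
The field $\Qe v$ is orthogonal to the divergence free test fields supported in $\Oe$. By de Rham's theorem, $\Qe v=-\nabla p^\eps$ in $\Oe$, where $p^\eps$ is harmonic and belongs to $H^1(\Oe\cap B_L)$ for all $L>R$. The field $v-\Qe v$ is divergence free in $\R^2$ and vanishes on $\Se$. Extending $q$ to $\R^2$, we get
\begin{equation}\label{neumann}
\int_{\Oe}(v+\nabla p^\eps)\cdot\nabla q=0\quad\text{for all }q\in H^1(\Oe)\text{ with bounded support}.
\end{equation}

Take $v=\Kr f$, where $f\in L^\infty_c$ vanishes on $\Se$. Then $v+\nabla p^\eps$ is divergence free, tangent to $\partial\Oe$ and tends to zero at infinity. Its curl is $f$ and its circulations vanish. This is the velocity law in \eqref{Euler}.

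We now check that $\Q_\sigma$ is well defined. The space $E_\sigma/\R$ is complete for the norm $(\int|\nabla q|^2+\int[q]^2d\sigma)^{1/2}$, because $H^1$ convergence implies convergence of the traces quasi-everywhere along a subsequence. Functions with bounded support are dense in it: subtract from $q$ its mean on $B_{2L}\setminus B_L$, cut off on this annulus, and use the Poincar\'e inequality. For such functions $\int v\cdot\nabla q=\int\tilde v\cdot\nabla q$, since $v-\tilde v$ is divergence free and vanishes near $\Gamma$. By the Riesz theorem, \eqref{wall} has a solution, unique up to a constant, and
\begin{equation}\label{bound sigma}
\|\Q_\sigma v\|_{L^2}^2+\int_\Gamma[p]^2d\sigma=\int_{\R^2}\Q_\sigma v\cdot\tilde v,\qquad \|\Q_\sigma v\|_{L^2(\R^2)}\le C(R)\|v\|_{L^2(B_{2R})}.
\end{equation}
Taking $q\in C_c^\infty(\R^2)$ shows that $\Q_\sigma v\in V$ and that $p$ is harmonic outside $\Gamma$.

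\subsection{Definition and estimate of the correction}

As observed in \cite{BLM}, orthogonality reduces the estimate of $\Qe v$ to the construction of one tangent field close to $v$. We obtain this field by composing the stream function with a map which is constant on each obstacle. Composition with harmonic coordinates is a known device in homogenization (see e.g.\ \cite{AB}), and such coordinates also play a role in \cite{DG}.

\begin{proposition}\label{prop key}
For every locally Lipschitz $v\in V$,
\[
\|\Qe v\|_{L^2(\R^2)}\le C(R)\sqrt{m_\eps}\,\|v\|_{W^{1,\infty}(B_{2R})}.
\]
If $m_\eps\to0$, then $\Qe v\to0$ in $L^2(\R^2)$ for every $v\in V$.
\end{proposition}

\begin{proof}
Let $\chi=(\chi_1,\chi_2)$ be the pair of minimizers in \eqref{mass}, with zero mean on $B_{2R}$, so that $\|\chi\|_{H^1(B_{2R})}\le C\sqrt{m_\eps}$. The map $X(x):=x-\chi(x)$ satisfies $DX=0$ a.e.\ on $\Se$. Let $\Psi:=\eta\psi$, for which $\|\Psi\|_{W^{2,\infty}(\R^2)}\le C\|v\|_{W^{1,\infty}(B_{2R})}$, and let $\phi:=\Psi-\Psi\circ X$. The chain rule gives
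\[
\nabla\phi=\nabla\Psi-(\nabla\Psi)\circ X+(D\chi)^T(\nabla\Psi)\circ X .
\]
Therefore $\nabla\phi=\nabla\psi$ on $\Se$, and
\[
|\phi|+|\nabla\phi|\le C\|\Psi\|_{W^{2,\infty}}(|\chi|+|D\chi|).
\]
The field $\gd(\eta\phi)$ is thus a competitor in the definition of $\Qe v$, and it obeys the stated bound. The last assertion follows by mollifying $v$ and using \eqref{bound}.
\end{proof}

The variational form of $m_\eps$ makes it easy to estimate.

\begin{lemma}\label{lem mass}
We have $m_\eps\ge2|\Se|$. If $\Se$ is covered by closed disks $\overline B(z_i,r_i)$ such that the disks $B(z_i,2r_i)$ are disjoint, then $m_\eps\le C\sum r_i^2$. In all cases, $m_\eps$ is at most $C(R)$ times the sum of the diameters of the obstacles.
\end{lemma}

\begin{proof}
The lower bound is the contribution of $\Se$ to \eqref{mass}. For the second bound, use the competitor $\sum_i\zeta((x-z_i)/r_i)\,(x-z_i)\cdot e_k$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For the third, use $\eta(x)\int_0^{x_k}1_{P_k}$, where $P_k$ is the projection of $\Se$ on the $k$-th axis. Its energy is at most $C(R)|P_k|$.
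\end{proof}

\section{Convergence at fixed time}\label{sect 3}

In this section $v\in V$ is fixed and $\ue:=v-\Qe v$.

\subsection{Convergence for thin layers}

We want to prove that, for a suitable $\sigma$ and all $v\in V$,
\begin{equation}\label{Qconv}
\Qe v\to\Q_\sigma v\quad\text{weakly in }L^2(\R^2)\text{ and strongly in }L^r_\loc(\R^2),\ r<2 .
\end{equation}
By \eqref{bound} and \eqref{bound sigma}, it is enough to treat a set of fields which is dense for the $L^2(B_{2R})$ seminorm. Smooth fields are dense. If $v$ is smooth, then $v-\Kr{1_{\{\dist(\cdot,\Gamma)<\rho\}}\curl v}$ tends uniformly to $v$ as $\rho\to0$. So we may assume that $\curl v=0$ near $\Gamma$.

An arc has arbitrarily small simply connected neighborhoods. We can therefore fix an open set $N$, with $\Gamma\subset N\Subset B_R$, such that $v=\nabla\phi_0$ near $\overline N$, with $\phi_0$ harmonic. For small $\eps$ we have $\Se\subset N$ and
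\[
\ue=\nabla\Phi^\eps\quad\text{in }N\setminus\Se,\qquad \Phi^\eps:=\phi_0+p^\eps .
\]
We normalize $p^\eps$ to vanish at the point $(2R,0)$.

\begin{lemma}\label{lem potential}
For small $\eps$, $\Phi^\eps$ is uniformly bounded in $N\setminus\Se$. Every subsequence has a further subsequence along which $p^\eps\to p$ in $C^1_\loc(\R^2\setminus\Gamma)$, with $\nabla p\in L^2$, and $\Qe v\to-\nabla p$ in the sense of \eqref{Qconv}. The field $u:=v+\nabla p$ is divergence free in $\R^2$.
\end{lemma}

\begin{proof}
The functions $p^\eps$ are harmonic, their gradients are bounded in $L^2$, and $\R^2\setminus\Gamma$ is connected. So they are eventually bounded, with all their derivatives, on each compact subset of $\R^2\setminus\Gamma$. This gives the limit $p$. As $\Qe v$ is bounded in $L^2$ and converges a.e., it converges as in \eqref{Qconv}, and $\dv u=0$.

Let $M$ be such that $|\Phi^\eps|\le M-1$ on $\partial N$ for small $\eps$. The function $q=(\pm\Phi^\eps-M)_+1_N$ is admissible in \eqref{neumann}, which gives $\nabla q=0$. Since $\Oe$ is connected, $q=0$.
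\end{proof}

By uniqueness for \eqref{wall}, the convergence \eqref{Qconv} holds as soon as every such limit $p$ belongs to $E_\sigma$ and solves \eqref{wall}. We write $\Phi:=\phi_0+p$. For a general layer we rely on the following result, which is the planar quadratic case of \cite[Sections 1 and 3]{DFZ}.

\begin{theorem}[\cite{DFZ}, after \cite{Cortesani}]\label{theo DFZ}
Let $(\Se)$ be a thin layer. There are a subsequence and a Borel measure $\sigma$ on $\Gamma$, vanishing on sets of zero capacity, such that for every $f\in L^2(B_R)$ the minimizer of
$\int_{B_R\setminus\Se}(|\nabla q|^2+|q-f|^2)$
converges in $L^2_\loc(B_R\setminus\Gamma)$ to the minimizer of
\[
\int_{B_R\setminus\Gamma}\big(|\nabla q|^2+|q-f|^2\big)+\int_\Gamma[q]^2d\sigma .
\]
\end{theorem}

\begin{proposition}\label{prop thin}
Along this subsequence, \eqref{Qconv} holds for all $v\in V$.
\end{proposition}

\begin{proof}
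Let $\zeta\in C_c^\infty(N)$ be equal to $1$ on an open set $N'\supset\Gamma$. By \eqref{neumann}, for small $\eps$ the function $\zeta\Phi^\eps$ is the minimizer of the first functional of Theorem \ref{theo DFZ} for the datum
\[
f^\eps:=\big(\zeta\Phi^\eps-2\nabla\zeta\cdot\nabla\Phi^\eps-\Phi^\eps\Delta\zeta\big)1_{\Oe}.
\]
By Lemma \ref{lem potential} and dominated convergence, $f^\eps$ converges in $L^2$ to a function $f$ which equals $\Phi$ on $N'$. The map sending the datum to the minimizer is a contraction of $L^2(B_R\setminus\Se)$. Hence $\zeta\Phi$ minimizes the second functional for the datum $f$.

In particular $[p]=[\Phi]\in L^2(\sigma)$. The Euler--Lagrange equation, tested with $q\in E_\sigma$ supported in $N'$, is \eqref{wall}. If $q$ vanishes near $\Gamma$, \eqref{wall} follows from $\dv u=0$. A partition of unity gives the general case.
\end{proof}

\subsection{Convergence for periodic layers}

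We identify $\sigma$ by Tartar's method of oscillating test functions, as used in \cite{CM}. The test function is the potential of a uniform flow through the infinite layer. Assume that $\kappa_\eps\to\kappa\in[0,\infty]$, write $\ell=\ell_\eps$, and set
\[
\Oe_\sharp:=\R^2\setminus\bigcup_{i\in\mathbb Z}(T^\eps+i\ell e_1),\qquad \theta:=\lim\frac{\kappa_\eps}{1+\kappa_\eps}\in[0,1].
\]

\begin{lemma}\label{lem cell}
For small $\eps$, there are functions $W^\eps$ on $\Oe_\sharp$ such that:
\begin{itemize}
\item[(i)] $\int_{\Oe_\sharp}\nabla W^\eps\cdot\nabla q=0$ for all $q\in H^1(\Oe_\sharp)$ with bounded support;
\item[(ii)] on $\Oe_\sharp\cap B_R$, $W^\eps$ is bounded in $L^\infty$ and $\nabla W^\eps$ is bounded in $L^2$;
\item[(iii)] $W^\eps\to W:=(1-\theta)x_2+\frac\theta2\sgn x_2$ in $C^1_\loc(\{x_2\ne0\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be the minimizer in \eqref{kappa}, seen as a periodic function on $\R^2$. The field $U:=e_2-\gd\chi$ is divergence free and vanishes on the obstacles. A divergence free test field in $\Oe_\sharp$ has the form $\gd\phi$, where $\phi\in C_c^\infty(\R^2)$ is constant on each obstacle. The periodization of $\phi$ is an admissible variation in \eqref{kappa}, so $\int U\cdot\gd\phi=0$. Hence $U=\nabla w$ in $\Oe_\sharp$, and $w$ satisfies (i).

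The difference $w(\cdot+\ell e_1)-w$ is constant. It equals $\int_0^\ell\partial_2\chi\,dx_1$ on every horizontal line above the layer, so it is zero because $\nabla\chi\in L^2(Z)$. Thus $w$ is periodic.

For $|x_2|>h_\eps$, the function $w-x_2$ is harmonic, with energy at most $\ell\kappa_\eps$ per period. Its Fourier expansion gives $w=x_2+c_\pm+\xi$ for $\pm x_2>h_\eps$, where $\xi$ has zero horizontal means and
\begin{equation}\label{decay}
\frac1\ell\int_{Z\cap\{|x_2|>h_\eps+s\}}\big(|\nabla\xi|^2+\ell^{-2}\xi^2\big)\le2\kappa_\eps e^{-4\pi s/\ell},\qquad s\ge0 .
\end{equation}
Let $Z_L=Z\cap\{|x_2|<L\}$. Since $\partial_1\chi$ has zero horizontal means,
\begin{equation}\label{cell energy}
\int_{Z_L}|U|^2=2L\ell+\int_{Z_L}|\nabla\chi|^2 .
\end{equation}
By Green's formula, the left-hand side is $\ell(2L+c_+-c_-)+o(1)$ as $L\to\infty$. So $c_+-c_-=\kappa_\eps$, and we normalize $w$ by $c_\pm=\pm\kappa_\eps/2$.

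Set $W^\eps:=w/(1+\kappa_\eps)$. Then (iii) follows from \eqref{decay} and harmonicity, and the gradient bound in (ii) follows from \eqref{cell energy}. By (iii) and periodicity, $W^\eps$ is uniformly bounded on the lines $x_2=\pm R$. The truncation argument of Lemma \ref{lem potential}, applied on $Z_R\setminus T^\eps$, bounds it between these lines.
\end{proof}

\begin{proposition}\label{prop periodic}
The convergence \eqref{Qconv} holds with $\sigma=\kappa^{-1}dx_1$. It is strong in $L^2$ if $\kappa\in\{0,\infty\}$. Moreover, $m_\eps\to0$ if $\kappa=0$, and $\liminf m_\eps>0$ if $\kappa>0$.
\end{proposition}

\begin{proof}
Let $p$ be a limit given by Lemma \ref{lem potential}, and let $\varphi\in C_c^\infty(N\cap\{0<x_1<1\})$. For small $\eps$, the sets $\Oe$ and $\Oe_\sharp$ coincide near $\supp\varphi$. We take $q=\varphi W^\eps$ in \eqref{neumann} and $q=\varphi\Phi^\eps$ in Lemma \ref{lem cell}(i). The products of gradients cancel in the difference, which reads
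\[
\int_{\Oe}\big(W^\eps\nabla\Phi^\eps-\Phi^\eps\nabla W^\eps\big)\cdot\nabla\varphi=0 .
\]
The integrand is bounded in $L^2$ and converges a.e. Therefore
\[
(1-\theta)\int_{\R^2}(x_2u-\Phi e_2)\cdot\nabla\varphi+\frac\theta2\int_{\R^2}(\sgn x_2)\,u\cdot\nabla\varphi=0 .
\]
Since $\dv u=0$, we have $\int x_2u\cdot\nabla\varphi=-\int\varphi u_2$. The first integral is thus equal to $-\int_{\{x_2\ne0\}}\partial_2(\varphi\Phi)=\int_\Gamma[p]\varphi\,dx_1$. With $q=\frac12(\sgn x_2)\varphi$, we have obtained
\begin{equation}\label{robin}
\theta\int_{\R^2\setminus\Gamma}u\cdot\nabla q+(1-\theta)\int_\Gamma[p][q]\,dx_1=0 .
\end{equation}

This identity also holds for compactly supported $q\in H^1(\R^2)$, where both terms vanish. Let now $q\in H^1(\R^2\setminus\Gamma)$ have bounded support and vanish near the endpoints of $\Gamma$. It is the sum of a function of $H^1(\R^2)$ and of $\frac12(\sgn x_2)\varphi$, with $\varphi\in H^1_0(N\cap\{0<x_1<1\})$, so it satisfies \eqref{robin}. Truncation and logarithmic cut-offs remove the restriction at the endpoints.

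If $\theta>0$, \eqref{robin} is \eqref{wall} with $\sigma=\kappa^{-1}dx_1$. If $\theta=0$, it gives $[p]=0$, and \eqref{wall} reduces to $\dv u=0$. This proves \eqref{Qconv}.

For any $v\in V$, \eqref{bound} and \eqref{bound sigma} now yield
\begin{equation}\label{defect}
\|\Qe v\|_{L^2}^2\to\|\Q_\sigma v\|_{L^2}^2+\int_\Gamma[p]^2d\sigma .
\end{equation}
The last term vanishes if $\kappa\in\{0,\infty\}$, and the convergence is then strong. For $\kappa=0$ we have $\Q_\sigma=0$, so $m_\eps\to0$. For $\kappa>0$, a constant $p$ does not solve \eqref{wall} with $v=e_2$, because $\int e_2\cdot\nabla q=-\int_\Gamma[q]\,dx_1$. Hence $\liminf m_\eps\ge\|\Q_\sigma e_2\|_{L^2}^2>0$.
\end{proof}

For $0<\kappa<\infty$, the last term in \eqref{defect} equals $\kappa\int_\Gamma u_2^2\,dx_1$. Kinetic energy then concentrates in the layer, and $r=2$ cannot be allowed in general.

\subsection{Estimates for lattices}

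Estimating the energy in a narrow gap by an integral such as \eqref{gap} goes back to Keller \cite{Keller}. Cut-off functions adapted to the gap are also used in \cite{LM}. We write $\delta=d_\eps/\eps$.

\begin{lemma}\label{lem gap}
For every shape, $\kappa_\eps\ge\lambda_\eps-h_\eps$. If {\rm(L)} holds with Lipschitz constant $\Lambda$, then
\[
\kappa_\eps\le(1+\Lambda^2)\big(\lambda_\eps+6h_\eps/\rho\big).
\]
If $\partial\K$ is $C^1$, then for every $\Lambda>0$ there is $\rho$ for which {\rm(L)} holds with constant $\Lambda$.
\end{lemma}

\begin{proof}
We dilate by $1/\eps$. The period becomes $L=2+2\delta$, and $\kappa_\eps$ is $\ell_\eps L^{-2}$ times the minimal energy on the dilated cylinder.

\emph{Lower bound.} Let $X\in H^1_\loc$ take constant values $c$ on $\K$ and $c'$ on $\K+Le_1$. Let $G$ be the union of the horizontal segments joining $(b(s),s)$ to $(L+a(s),s)$, which have length $2\delta+g(s)$. The Cauchy--Schwarz inequality on each segment gives
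\begin{equation}\label{slice}
\int_G|\partial_1X|^2\ge I(\delta)\,|c-c'|^2 .
\end{equation}
This is immediate for smooth $X$. As the obstacles are Lipschitz, a general $X$ is a limit in $H^1_\loc$ of smooth functions with the same values on them.

If $\chi$ is a competitor, $X=x_1-\chi$ is constant on each inclusion and increases by $L$ from one inclusion to the next. On one period of a row of height $L$, we get
\[
\int|\partial_1\chi|^2=\int|\partial_1X|^2-L^2\ge L^2(I(\delta)-1).
\]
Summing over the $n_2$ rows proves the lower bound.

\emph{Upper bound.} On $[0,L]\times[-L/2,L/2]$, let $\Theta=0$ for $x_1\le b_\rho(x_2)$, let $\Theta=1$ for $x_1\ge L+a_\rho(x_2)$, and let $\Theta$ be affine in $x_1$ in between. The transition zone has width $2\delta+g_\rho$, where $g_\rho:=2-b_\rho+a_\rho\ge\min(g,\rho)$. In this zone $\partial_1\Theta=(2\delta+g_\rho)^{-1}$ and $|\partial_2\Theta|\le\Lambda\,\partial_1\Theta$. Hence
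\[
\int|\nabla\Theta|^2\le(1+\Lambda^2)\Big(I(\delta)+\frac L{2\delta+\rho}\Big)\le(1+\Lambda^2)\Big(I(\delta)+\frac2\rho\Big).
\]
The function $\chi=x_1-L\Theta$ extends periodically in $x_1$ and has gradient $e_1$ on the inclusions. Its energy on the cell is $L^2\int|\nabla\Theta|^2-L^2$. It has the same trace $\chi_0$ on the lines $x_2=\pm L/2$, so we can repeat it on the $n_2$ rows.

We have $|\chi_0|\le L$ and $\int_0^L|\chi_0'|^2\le L^2/(2\delta+2\rho)\le L/\rho$. Above and below the layer, we interpolate linearly between $\chi_0$ and $0$ over a height $L$. This costs at most $2L^2(1+1/\rho)\le4L^2/\rho$ in total. Adding these contributions proves the upper bound.

\emph{Smooth shapes.} The tangent to $\partial\K$ is vertical wherever $|x_1|=1$. By compactness, there is $\rho$ such that the tangent $\tau$ satisfies $|\tau_1|\le\Lambda|\tau_2|$ on $\partial\K\cap\{|x_1|\ge1-\rho\}$. If $b(s)>1-\rho$, follow $\partial\K$ upwards or downwards from $(b(s),s)$. It is a $\Lambda$-Lipschitz graph over $x_2$ until it meets the line $x_1=1-\rho$. So $b_\rho(s')\ge b_\rho(s)-\Lambda|s'-s|$ for all $s'$. This inequality is trivial if $b(s)\le1-\rho$. Thus $b_\rho$ is $\Lambda$-Lipschitz, and the same argument applies to $a_\rho$.
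\end{proof}

\begin{proposition}\label{prop square}
Under the geometric assumptions of Theorem \ref{theo lattice}(d), $\Qe v\to\Q_\square v$ in $L^2(\R^2)$ for all $v\in V$, where $\Q_\square$ is the operator associated with the single obstacle $[0,1]^2$.
\end{proposition}

\begin{proof}
Write $\ue=\gd\psi^\eps$. Up to a subsequence and to additive constants, $\psi^\eps$ converges to some $\psi$, weakly in $H^1_\loc$ and strongly in $L^2_\loc$. Let $c_{i,j}$ be the value of $\psi^\eps$ on the inclusion $(i,j)$. Let $c^\eps$ be equal to $c_{i,j}$ on the square of side $\ell_\eps$ centered at $(\eps,\eps)+\ell_\eps(i,j)$.

Since $I(\delta)\le1/\delta$, we have $\delta\to0$. Each inclusion therefore fills at least a fixed fraction of its square, and the Poincar\'e inequality gives $\|c^\eps-\psi^\eps\|_{L^2}\le C\ell_\eps$ on the union of the squares. The inequality \eqref{slice} is scale invariant and the sets $G$ do not overlap, so
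\[
\sum_{i,j}|c_{i+1,j}-c_{i,j}|^2\le C/I(\delta)\to0 .
\]
This sum is the squared $L^2$ norm of the difference quotient $(c^\eps(\cdot+\ell_\eps e_1)-c^\eps)/\ell_\eps$. Hence $\partial_1\psi=0$ in $(0,1)^2$, and likewise $\partial_2\psi=0$.

Every weak limit of $\Qe v$ is thus equal to $v$ on the square, and is a competitor for $\Q_\square v$. On the other hand, $\|\Qe v\|_{L^2}\le\|\Q_\square v\|_{L^2}$ because $\Se\subset[0,1]^2$. So the limit is $\Q_\square v$ and the convergence is strong.
\end{proof}

\section{Proof of the main theorems}\label{sect 4}

The compactness argument follows the scheme of \cite{BLM,LM}. We will use the renormalization theorem of DiPerna--Lions and Ambrosio \cite{DL,Ambrosio}: if $O$ is open, $u\in L^1_\loc(\R;BV_\loc(O))$ is divergence free, and a bounded function $\omega$ solves $\partial_t\omega+\dv(u\omega)=0$ in $\R\times O$, then so does $\omega^2$.

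Given $t_0\ge0$, we may replace a solution $(u,\omega)$ of \eqref{Euler} by $(0,\omega(t_0))$ for $t<t_0$. So, wherever $u$ has this regularity, $\omega^2$ solves the equation for $t>t_0$ with initial value $\omega(t_0)^2$.

\subsection{Weak convergence of the vorticity}

\begin{lemma}\label{lem compact}
There are $R_1$ and $A$, depending only on $R$ and $\omega_0$, with the following property. Every solution of \eqref{Euler} with $\Q\in\{0,\Qe,\Q_\sigma\}$ and $|\omega(0)|\le|\omega_0|$ is supported in $\{|x|\le R_1+At\}$. Moreover, every subsequence of $(\ome)$ has a further subsequence such that, for all $T$,
\[
\ome\to\omega\ \text{ in }C([0,T];L^2\text{-weak}),\qquad\Kr\ome\to\Kr\omega\ \text{ in }C([0,T];L^2_\loc).
\]
\end{lemma}

\begin{proof}
By \eqref{norms}, $\Kr\omega$ is bounded in $L^\infty\cap H^1_\loc$, uniformly in time \cite{MB}. The field $\Q\Kr\omega$ is bounded in $L^2$ and harmonic outside $\overline{B_R}$. Hence $|u|\le A$ for $|x|\ge2R$, and $\omega^2$ is transported outside $\overline{B_R}$.

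Choose $R_1\ge2R$ with $\supp\omega_0\subset B_{R_1}$. Let $\beta$ be smooth, nondecreasing, constant near $+\infty$, and equal to zero exactly on $(-\infty,0]$. As $\omega^2$ is integrable, we can test its equation with $\beta(|x|-R_1-At)$. This gives $\int\omega(t)^2\beta(|x|-R_1-At)\,dx\le0$ for a.e.\ $t$. The support property follows, for all $t$ by weak continuity.

Consequently $\ue\ome$ is bounded in $L^\infty(0,T;L^2)$, and $\partial_t\ome$ is bounded in $L^\infty(0,T;H^{-1})$. The Ascoli theorem gives the first convergence. The second follows because $K_{\R^2}$ is compact from $L^2(B_{R_1+AT})$ to $L^2_\loc$.
\end{proof}

\subsection{Strong convergence of the velocity and passage to the limit}

\begin{proposition}\label{prop limit}
Let $r\in[1,2]$. Assume that $\Qe v\to\Q v$ in $L^r_\loc$ for all $v\in V$, and that $\omega_01_{\Oe}$ converges in $L^2$. Along the subsequences of Lemma \ref{lem compact}, \eqref{conv} holds and the limit is a solution of \eqref{Euler}.
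\end{proposition}

\begin{proof}
Set $u=({\rm Id}-\Q)\Kr\omega$. The first term of \eqref{decomp} tends to zero in $C([0,T];L^2_\loc)$ by \eqref{bound} and Lemma \ref{lem compact}. The set $\{\Kr{\omega(t)}:t\le T\}$ is compact in $L^2(B_{2R})$, and the operators $\Qe$ are uniformly bounded. So the second term tends to zero in $L^r_\loc$, uniformly in $t$.

As $\ome$ converges weakly-$*$ in $L^\infty$, the product $\ue\ome$ converges to $u\omega$ in the sense of distributions. The inequalities \eqref{norms} pass to the limit by lower semicontinuity.
\end{proof}

\begin{remark}\label{rem existence}
This also gives solutions outside a fixed union $S$ of Lipschitz obstacles. Take smooth sets $S_n$ decreasing to $S$. The divergence free $L^2$ fields vanishing near $S$ are dense among those vanishing on $S$. Hence the projections converge strongly, and Proposition \ref{prop limit} applies.
\end{remark}

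\subsection{Strong convergence of the vorticity and stability}

\begin{proposition}\label{prop strong}
In Proposition \ref{prop limit}, assume that $\omega(0)=\omega_0$, and that $\Q=0$ or $\Q=\Q_\sigma$ with $\sigma=\kappa^{-1}dx_1$ on the unit segment. Then \eqref{strong} holds.
\end{proposition}

\begin{proof}
We first show that $\|\omega(t)\|_{L^2}$ is constant. This is classical for $\Q=0$, so let $\kappa\in(0,\infty]$ and $v=\Kr{\omega(t)}$. Near an interior point of $\Gamma$, the potential $p$ is harmonic on each side, with Neumann datum
\[
\partial_2p^\pm=\kappa^{-1}[p]-v_2 .
\]
This datum is bounded in $H^{1/2}_\loc$, uniformly in time. So $p$ is locally $H^2$ up to $\Gamma$ on each side, and $u\in L^\infty(\R^+;BV_\loc(\R^2\setminus\{0,e_1\}))$. Hence $\omega^2$ is transported away from the two endpoints.

Cutting off at distance $\rho$ from an endpoint $z$ produces an error of at most
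\[
C\|\omega_0\|_{L^\infty}^2\int_0^T\|u(t)\|_{L^2(B(z,\rho))}\,dt,
\]
which tends to zero with $\rho$. Since $\omega$ has bounded support, we obtain $\|\omega(t)\|_{L^2}=\|\omega(t_0)\|_{L^2}$ for every $t_0\ge0$ and a.e.\ $t>t_0$. The norm is therefore constant, and $\omega\in C([0,T];L^2)$.

By \eqref{norms},
\[
\|\ome(t)-\omega(t)\|_{L^2}^2\le2\int(\omega(t)-\ome(t))\,\omega(t).
\]
The right-hand side tends to zero uniformly on $[0,T]$, because $\omega([0,T])$ is compact in $L^2$. The other exponents follow from the uniform bounds on the supports and on the $L^\infty$ norms.
\end{proof}

\begin{lemma}\label{lem stab}
Let $(u,\omega)$ and $(\bar u,\bar\omega)$ be solutions as in Lemma \ref{lem compact}, for operators $\Q$ and $\bar\Q$. Assume that $\|\nabla\bar\omega(t)\|_{L^\infty}\le M$ on $[0,T]$. Then, with $C=C(R,L,T,M,\omega_0)$,
\[
\sup_{[0,T]}\big(\|\omega-\bar\omega\|_{L^2}+\|u-\bar u\|_{L^2(B_L)}\big)\le C\Big(\|\omega(0)-\bar\omega(0)\|_{L^2}+\sup_{[0,T]}\|(\Q-\bar\Q)\Kr{\bar\omega}\|_{L^2}\Big).
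\]
\end{lemma}

\begin{proof}
We may assume $L\ge R_1+AT$. The function $\bar\omega$ has bounded support and $\partial_t\bar\omega=-\bar u\cdot\nabla\bar\omega\in L^\infty(0,T;L^2)$. So its $L^2$ norm is constant, and it is an admissible test function in the equation for $\omega$. Since $u-\bar u$ is divergence free in $\R^2$,
\[
\frac d{dt}\int\omega\bar\omega=\int\omega\,(u-\bar u)\cdot\nabla\bar\omega=\int(\omega-\bar\omega)(u-\bar u)\cdot\nabla\bar\omega .
\]
Together with \eqref{norms}, this shows that $D:=\|\omega-\bar\omega\|_{L^2}$ satisfies
\[
D(t)^2\le D(0)^2+2M\int_0^tD\,\|u-\bar u\|_{L^2(B_L)} .
\]
Decomposing as in \eqref{decomp}, we have $\|u-\bar u\|_{L^2(B_L)}\le CD+\|(\Q-\bar\Q)\Kr{\bar\omega}\|_{L^2}$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{theo main}]
If $m_\eps\to0$, then $|\Se|\to0$ by Lemma \ref{lem mass}. Propositions \ref{prop key}, \ref{prop limit} and \ref{prop strong} give (a) along subsequences. The limit is unique, so the whole sequence converges. In particular, $(\Se)$ is permeable.

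If $\omega_0$ is Lipschitz, then $\omega(t)$ and $u(t)$ are uniformly Lipschitz on $[0,T]$ \cite{MB}. We apply Lemma \ref{lem stab} with $\Q=\Qe$ and $\bar\Q=0$. Both terms on its right-hand side are at most $C\sqrt{m_\eps}$, by Lemma \ref{lem mass} and Proposition \ref{prop key}. This is (b).

For $k=1,2$, take $\omega_0=\curl\tilde e_k$. This function belongs to $C_c^\infty$ and vanishes on $B_R$. We have $u(0)=\tilde e_k$ and $u(0)-\ue(0)=\Qe e_k$. Since $\Qe\Qe=\Qe$, \eqref{bound} gives $\|\Qe e_k\|_{L^2(\R^2)}\le C\|\Qe e_k\|_{L^2(B_{2R})}$, and (c) follows.

Finally, assume that $(\Se)$ is permeable, and keep the same two data. The functions
\[
F_\eps(t):=\int(u(t)-\ue(t))\cdot\tilde e_k
\]
tend to zero in $\mathcal D'(0,\infty)$. They are equicontinuous on $[0,1]$, by \eqref{bound} and the relative compactness of $\Kr\ome$ in $C([0,1];L^2_\loc)$. So $F_\eps(0)\to0$. By \eqref{bound}, $F_\eps(0)=\|\Qe e_k\|_{L^2}^2$, and thus $m_\eps\to0$.
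\end{proof}

\begin{proof}[Proof of Theorem \ref{theo thin}]
Since $|\Se|\to0$, (a) follows from Propositions \ref{prop thin} and \ref{prop limit}.

For (b), let $(u,\omega)$ be one solution. Outside any neighborhood of $\Gamma$, the field $\Q_\sigma\Kr\omega$ is bounded with all its space derivatives, so $u$ is bounded and log-Lipschitz there, uniformly in time. Let $Y_t$ be its flow. Let $T^*>0$ be the supremum of the times up to which all trajectories starting in $\supp\omega_0$ stay at a positive distance from $\Gamma$.

Fix $T<T^*$. On $[0,T]$, the flow is defined on a neighborhood $O$ of $\supp\omega_0$ and preserves the measure. By uniqueness for the linear transport equation, $\omega(t)\circ Y_t=\omega_0$ on $O$. Then \eqref{norms} forces $\omega(t)=0$ outside $Y_t(O)$. This gives the stated alternative for $T^*$.

The inverse flow of a log-Lipschitz field is H\"older continuous. Hence $\omega(t)$ is H\"older continuous and $\Kr{\omega(t)}$ is Lipschitz, uniformly on $[0,T]$. So $u$ is Lipschitz away from $\Gamma$, and $\omega(t)$ is uniformly Lipschitz. Lemma \ref{lem stab}, with $\Q=\bar\Q=\Q_\sigma$, shows that any other solution coincides with this one on $[0,T]$.
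\end{proof}

\begin{proof}[Proof of Theorem \ref{theo periodic}]
We repeat the previous proof with Proposition \ref{prop periodic} in place of Proposition \ref{prop thin}. Proposition \ref{prop strong} gives \eqref{strong}. The last assertion follows from Proposition \ref{prop periodic} and Theorem \ref{theo main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo lattice}]
In case (b), Lemma \ref{lem gap} gives
\[
\kappa\le\liminf\kappa_\eps\le\limsup\kappa_\eps\le(1+\Lambda^2)\kappa
\]
for every $\Lambda>0$, so $\kappa_\eps\to\kappa$. In case (c), it gives $\kappa_\eps\to\infty$. Assertion (d) follows from Propositions \ref{prop square} and \ref{prop limit}: the limit velocity vanishes in the square, so the limit vorticity remains zero there.

For (a), by Theorem \ref{theo main} we must show that $m_\eps\to0$ if and only if $\lambda_\eps\to0$. Arguing on subsequences, we may assume that $h_\eps$ converges and that $\kappa_\eps$ converges in $[0,\infty]$. If $h_\eps\to0$, the equivalence follows from Lemma \ref{lem gap} and Proposition \ref{prop periodic}.

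Assume now that $h_\eps$ has a positive limit. Since $c/(1+\delta)\le I(\delta)\le1/\delta$, the condition $\lambda_\eps\to0$ means $\delta=d_\eps/\eps\to\infty$. We also have $n_1n_2\eps^2\asymp(1+\delta)^{-2}$. By Lemma \ref{lem mass}, $m_\eps\ge2|\K|\,n_1n_2\eps^2$, and $m_\eps\le Cn_1n_2\eps^2$ as soon as $\delta\ge2$. So $m_\eps\to0$ also means $\delta\to\infty$.
\end{proof}

\end{document}
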